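\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The dimension of the variety of cyclic $p^2$-roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every prime $p$ the variety of cyclic $p^2$-roots has dimension exactly $p-1$, and that the same holds for the real variety of circulant complex Hadamard matrices of order $p^2$, taken up to a scalar, see Corollary (1.1). This follows from a finiteness theorem for the zeroes of logarithmic 1-forms on the complement of the Fourier arrangement, see Theorem (3.1), which bounds the dimension in every length and extends Haagerup's finiteness theorem for prime length. As a first application of the method, the cyclic $2p$-roots have dimension at most one, see Theorem (5.2). Finally, we construct families of circulant complex Hadamard matrices with more parameters than those of Backelin and Bj\"orck--Saffari, starting in order $48$, see Theorem (6.2).
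\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A {\em cyclic $n$-root}, in the sense of Bj\"orck \cite{Bj}, is a solution $(w_a)_{a\in\Z_n}\in\C^n$ of the system
\begin{equation}\label{cyc}
\sum_{a\in\Z_n}w_aw_{a+1}\cdots w_{a+j-1}=0\quad(0<j<n),\qquad w_0w_1\cdots w_{n-1}=1,
\end{equation}
where $\Z_n=\Z/n\Z$. Let $Z_n$ be the variety of solutions, and let $U_n\subset Z_n$ be the real algebraic subset on which all $|w_a|=1$. If we write $w_a=x(a+1)/x(a)$, the points of $U_n$ correspond to the first rows $x$ of the circulant complex Hadamard matrices, taken up to a scalar. These vectors are also called {\em biunimodular} or CAZAC sequences, see \cite{FR}. We set
$$d(n)=\dim_{\C}Z_n,\qquad u(n)=\dim_{\mathbb R}U_n.$$
Since $U_n$ lies in a totally real torus, one has $u(n)\le d(n)$.

Let $m(n)$ be the largest integer whose square divides $n$. The families found by Backelin \cite{Ba} and by Bj\"orck and Saffari \cite{BS} give the {\it lower bound}
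\begin{equation}\label{back}
m(n)-1\le u(n)\le d(n).
\end{equation}
The problem considered in this paper is to decide when this bound is the true dimension. Haagerup \cite{Ha} proved that it is when $n$ is prime. Computations give $d(n)=m(n)-1$ for some small composite lengths, for instance $n=4,8,9,12$, see \cite{BF}, \cite{Fa}, \cite{Sa}. For $n=p^2$, the points whose coordinates are roots of unity have recently been classified by Leung, Schmidt and Zhao \cite{LSZ}. But we know of no infinite set of composite lengths for which $d(n)$ or $u(n)$ had been determined. We settle the problem for the squares of primes.

\begin{cor}\label{main}
For every prime $p$ one has
$$d(p^2)=u(p^2)=p-1.$$
More precisely, a cyclic $p^2$-root is determined, up to finitely many choices, by the ratios of the $p$ products $x(i)x(i+p)\cdots x(i+p^2-p)$, $0\le i<p$, and all non-zero values of these ratios occur.
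\end{cor}

Haagerup's proof starts from the remark that, if $Z_n$ is infinite, then there are two non-zero vectors whose supports are disjoint both in time and in frequency. For $n$ prime, Chebotarev's theorem excludes such a pair. For $n$ composite such pairs always exist, see Zhou \cite{Zh}. Our idea is to allow these pairs, and to show that they cannot be evenly spread over residue classes. We regard $Z_n$ as the zero set of a logarithmic 1-form on a hyperplane arrangement complement. The uneven spreading then says that any branch at infinity of this zero set is seen by an explicit map to a torus of small dimension, so that this map is {\it finite}, see Theorem \ref{t1}. For any prime $p$ and any $n=p^kr$, with $k\ge1$ and $p\nmid r$, we get the {\it upper bound}
\begin{equation}\label{upper}
d(n)\le \frac np+r-2.
\end{equation}
In particular $d(pr)$ is bounded in terms of $r$ alone.

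\medskip

The torus orbits contained in $Z_n$ are described in Proposition \ref{aff}. Their dimension is at most $\sqrt n-1$, so Backelin's families are the largest ones of this kind whenever $n$ is a square.

\medskip

Bj\"orck and Saffari conjectured that $u(n)=0$ for square-free $n$, see Conjecture 1.1 in \cite{FR}. We do not settle this conjecture. In Section \ref{s5} we come within one dimension of it for $n=2p$, by proving that $d(2p)\le1$.

In the final section we show that the first inequality in \eqref{back} can be strict. For instance, $u(3m^2)\ge \frac54m-1$ when $m$ is divisible by $4$ and prime to $3$, see Theorem \ref{t3}. Hence the equality in Corollary \ref{main} does not extend to all lengths, even for unimodular solutions.

\section{Preliminary facts}\label{s2}

Set $\zeta=\exp(2\pi i/n)$. The Fourier transform of $x:\Z_n\to\C$ is
$$\hat x(b)=\sum_{a\in\Z_n}x(a)\zeta^{-ab}.$$
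The $2n$ hyperplanes $x(a)=0$ and $\hat x(b)=0$ form the {\em Fourier arrangement} in $\PP^{n-1}$. Its complement $M$ is a smooth affine variety. For {\it non-zero} complex numbers $\lambda_a,\mu_b$ with $\sum\lambda_a=\sum\mu_b$, consider on $M$ the logarithmic 1-form
\begin{equation}\label{alpha}
\al=\sum_a\lambda_a\frac{dx(a)}{x(a)}-\sum_b\mu_b\frac{d\hat x(b)}{\hat x(b)},
\end{equation}
and let $Z(\al)\subset M$ be its zero set. Put $y(a)=\lambda_a/x(a)$. The coefficient of $dx(a)$ in $\al$ is $y(a)-\sum_b\mu_b\zeta^{-ab}/\hat x(b)$. By Fourier inversion, $[x]\in Z(\al)$ if and only if
\begin{equation}\label{crit}
x(a)y(a)=\lambda_a\quad\text{and}\quad\hat x(b)\hat y(-b)=n\mu_b\quad\text{for all }a,b.
\end{equation}

\begin{lem}\label{l0}
Let $\al_0$ be the form \eqref{alpha} with all $\lambda_a=\mu_b=1$. The substitution $w_a=x(a+1)/x(a)$ identifies $Z(\al_0)$ with $Z_n$. The set $U_n$ corresponds to the vectors with $|x(a)|=1$ and $|\hat x(b)|=\sqrt n$ for all $a,b$.
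\end{lem}

\begin{proof}
The substitution identifies $(\C^*)^n/\C^*$ with the torus $\prod w_a=1$. With $y=1/x$, the other equations in \eqref{cyc} say that $j\mapsto\sum_ax(a+j)y(a)$ takes the value $n$ at $0$ and vanishes elsewhere. The Fourier transform of this function is $\hat x(b)\hat y(-b)$, so the condition is \eqref{crit}. It forces $\hat x(b)\ne0$. If $|x|=1$, then $y=\bar x$ and $\hat y(-b)=\overline{\hat x(b)}$.
\end{proof}

By an {\em arc} in $Z(\al)$ we mean a $\C((t))$-point, represented by a vector $x\in\C((t))^n$. Its {\em orders} are the integers
$$e_a=\ord_t x(a),\qquad f_b=\ord_t\hat x(b).$$
We always scale $x$ so that $\min e_a=0$, and we call $\ell=\max e_a$ the {\em width} of the arc. The next result is a form of Haagerup's reduction in \cite{Ha} which keeps track of the orders.

\begin{lem}\label{arc}
For an arc in $Z(\al)$ of width $\ell$, one has $\min f_b=0$ and $\max f_b=\ell$. There are non-zero vectors $x_0,y_0\in\C^n$ such that
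\begin{align*}
\supp x_0&=\{a: e_a=0\},&\supp\hat x_0&=\{b: f_b=0\},\\
\supp y_0&=\{a: e_a=\ell\},&\supp\hat y_0&=\{-b: f_b=\ell\}.
\end{align*}
If $\ell=0$, the arc has a limit in $Z(\al)$ at $t=0$.
\end{lem}

\begin{proof}
The Fourier matrix is invertible and has constant entries. Hence it preserves the smallest order of the coordinates of a vector, and it commutes with taking the coefficient of a power of $t$. By \eqref{crit} we have $\ord y(a)=-e_a$ and $\ord\hat y(-b)=-f_b$. So we may take for $x_0$ and $y_0$ the values at $t=0$ of $x$ and $t^\ell y$. If $\ell=0$, then $[x_0]\in M$, and $Z(\al)$ is closed in $M$.
\end{proof}

Now fix a prime $p$ dividing $n$, and write $n=p^kr$ with $p\nmid r$. Let $\mathcal O$ be the localization of $\Z[\zeta]$ at a prime ideal above $p$. It is a discrete valuation ring, and its residue field $\F$ has characteristic $p$. The image $\omega$ of $\zeta$ in $\F$ is a primitive $r$-th root of unity. Let $T$ be the shift operator, $(Tv)(a)=v(a+1)$.

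\begin{lem}\label{red}
Let $x\in\C^n$ be non-zero, with $\supp x\subset K$ and $\supp\hat x\subset L$. For $j\in\Z_r$, let $l_j$ be the number of elements of $L$ congruent to $j$ modulo $r$. Then there is a non-zero function $v:\Z_n\to\F$, supported in $K$, such that
$$\prod_{j\in\Z_r}(T-\omega^j)^{l_j}\,v=0.$$
\end{lem}

\begin{proof}
The two support conditions are linear equations with coefficients in $\Q(\zeta)$. They have a non-zero complex solution, hence a non-zero solution $x'$ over $\Q(\zeta)$. After scaling, the coordinates of $x'$ lie in $\mathcal O$ and one of them is a unit. The vector $x'$ is a linear combination of the functions $a\mapsto\zeta^{ab}$ with $b\in L$, so it is killed by $\prod_{b\in L}(T-\zeta^b)$. Take for $v$ the reduction of $x'$.
\end{proof}

For $S\subset\Z_n$ and a divisor $N$ of $n$, let $c_N(S)$ be the largest number of elements of $S$ lying in one residue class modulo $N$. Note that $c_N(-S)=c_N(S)$.

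\begin{lem}\label{unc}
For any non-zero $x\in\C^n$ one has
$$c_{n/p}(\supp x)+\left\lceil\frac{c_r(\supp\hat x)}{p^{k-1}}\right\rceil\ \ge\ p+1.$$
\end{lem}

\begin{proof}
Let $s$ be the second term on the left hand side. Apply Lemma \ref{red} with $K=\supp x$ and $L=\supp\hat x$. Every $l_j$ is at most $sp^{k-1}$, so $v$ is killed by
$$\prod_{j\in\Z_r}(T-\omega^j)^{sp^{k-1}}=(T^r-1)^{sp^{k-1}}=(T^{n/p}-1)^s.$$
Choose $a$ with $v(a)\neq0$. The function $g(i)=v(a+in/p)$ on $\F_p$ is given by a non-zero polynomial of some degree $h\le p-1$. The operator $T^{n/p}-1$ acts on $g$ as the finite difference $\Delta$. Now $\Delta^hg$ is $h!$ times the leading coefficient of $g$, which is not zero. Since $\Delta^sg=0$, we get $h\le s-1$. Hence $g$ is non-zero at $p-s+1$ or more points of $\F_p$. These give as many elements of $K$ in the class of $a$ modulo $n/p$.
\end{proof}

\begin{rk}
For $n=p$, Lemma \ref{unc} is the inequality $|\supp x|+|\supp\hat x|\ge p+1$, which is equivalent to Chebotarev's theorem, see \cite{Ta}. The reduction modulo $p$ is the method of Frenkel's proof \cite{Fr} of that theorem. For prime powers, a closely related result is the description of the universal sampling sets as the sets evenly distributed in residue classes, see \cite{ACM}, \cite{OSW}.
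\end{rk}

\section{The main result}\label{s3}

Let $\T_N=(\C^*)^N/\C^*$, a torus of dimension $N-1$. With $n=p^kr$ as above, define
$$P_i(x)=\prod_{a\equiv i \bmod n/p}x(a),\qquad Q_j(x)=\prod_{b\equiv j\bmod r}\hat x(b).$$
The $P_i$ all have degree $p$ and the $Q_j$ all have degree $p^k$. Hence they define a morphism
$$\Pi:M\to\T_{n/p}\times\T_r,\qquad [x]\mapsto\big([P_i(x)]_i,\,[Q_j(x)]_j\big).$$

\begin{thm}\label{t1}
Let $n=p^kr$, with $p$ prime, $k\geq1$ and $p\nmid r$. For any logarithmic 1-form $\al$ as in \eqref{alpha}, the restriction
$$\Pi:Z(\al)\to\T_{n/p}\times\T_r$$
is a finite morphism. In particular $\dim Z(\al)\le n/p+r-2$.
\end{thm}

\begin{proof}
Both varieties are affine, so it is enough to show that the morphism is proper. By the valuative criterion and Lemma \ref{arc}, we have to prove that an arc in $Z(\al)$ whose image has a limit in $\T_{n/p}\times\T_r$ has width $\ell=0$. The existence of the limit means that all the $P_i(x)$ have the same order $E$, and all the $Q_j(x)$ have the same order $E'$.

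Assume that $\ell>0$, and set
$$K=\{e_a=0\},\quad K'=\{e_a=\ell\},\quad L=\{f_b=0\},\quad L'=\{f_b=\ell\}.$$
Each class modulo $n/p$ has $p$ elements, the sum of the $e_a$ over it is $E$, and $0\le e_a\le\ell$. A class containing $c_{n/p}(K)$ elements of $K$ gives $E\le(p-c_{n/p}(K))\ell$. A class containing $c_{n/p}(K')$ elements of $K'$ gives $E\ge c_{n/p}(K')\ell$. Therefore
\begin{equation}\label{e1}
c_{n/p}(K)+c_{n/p}(K')\le p.
\end{equation}
The classes modulo $r$ have $p^k$ elements, and the same argument with $E'$ and the $f_b$ gives $c_r(L)+c_r(L')\le p^k$. It follows that
\begin{equation}\label{e2}
\left\lceil\frac{c_r(L)}{p^{k-1}}\right\rceil+\left\lceil\frac{c_r(L')}{p^{k-1}}\right\rceil\le p+1,
\end{equation}
since the left hand side is an integer strictly smaller than $p+2$.

So the four terms in \eqref{e1} and \eqref{e2} add up to at most $2p+1$. But Lemma \ref{unc}, applied to the two vectors $x_0$ and $y_0$ of Lemma \ref{arc}, shows that they add up to at least $2p+2$. This contradiction proves that $\ell=0$.
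\end{proof}

Taking $\al=\al_0$ and using Lemma \ref{l0}, we get \eqref{upper} and the following special cases.

\begin{cor}\label{c1}
Let $p$ be a prime and $r\geq 1$ an integer prime to $p$.

\noindent (i) One has $d(p^k)\le p^{k-1}-1$ for all $k\ge1$.

\noindent (ii) One has $d(pr)\le2r-2$ and $d(p^2r)\le(p+1)r-2$.
\end{cor}

The case $k=1$ of (i) is Haagerup's finiteness theorem. By (ii), for fixed $r$ and $p\to\infty$, the bound \eqref{back} has the right order of growth for $n=p^2r$.

Other choices of $\al$ apply to the discrete {\it Pauli problem}, that of recovering a vector from its moduli and the moduli of its Fourier transform.

\begin{cor}\label{c2}
Let $n=p^kr$ as above and $[x]\in M$. The points $[x']\in M$ with $|x'|=|x|$ and $|\widehat{x'}|=|\hat x|$ form a set of real dimension at most $n/p+r-2$. Only finitely many of them have a given image under $\Pi$.
\end{cor}

\begin{proof}
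Take $\lambda_a=|x(a)|^2$ and $\mu_b=|\hat x(b)|^2/n$. Each such $x'$ satisfies \eqref{crit} with $y=\overline{x'}$, so it lies in $Z(\al)$. Its image lies in a fixed translate of the maximal compact subgroup of $\T_{n/p}\times\T_r$. A semi-algebraic map with finite fibers does not lower the dimension, so both claims follow from Theorem \ref{t1}.
\end{proof}

\section{Relation to the affine families}\label{s4}

The torus $(\C^*)^n$ acts on vectors by multiplying their coordinates.

\begin{definition}
An {\em affine family} of cyclic $n$-roots is an orbit $S\cdot[x]$ contained in $Z_n$, where $S\subset(\C^*)^n$ is a subtorus containing the scalars. Its dimension is $\dim S-1$.
\end{definition}

\begin{prop}\label{aff}
(i) Let $x_1,\dots,x_\nu\in\C^n$ be non-zero vectors such that the sets $K_j=\supp x_j$ form a partition of $\Z_n$, and so do the sets $L_j=\supp\hat x_j$. Assume that $|x_j|=1$ on $K_j$ and $|\hat x_j|=\sqrt n$ on $L_j$. Then the vectors $\sum t_jx_j$, with $t_j\in\C^*$, form an affine family of dimension $\nu-1$, and $u(n)\ge\nu-1$.

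\noindent (ii) Any affine family of cyclic $n$-roots has dimension at most $\sqrt n-1$.
\end{prop}

\begin{proof}
(i) All the vectors $\sum t_jx_j$ give points of $M$. When all $|t_j|=1$, these points are in $U_n$ by Lemma \ref{l0}. Such parameters are Zariski dense in $(\C^*)^\nu$, so the whole family lies in $Z_n$.

(ii) Let $\chi_1,\dots,\chi_\nu$ be the distinct characters of $S$ given by the coordinates. Then $\dim S\le\nu$, and $s\cdot x=\sum\chi_j(s)x_j$, where the supports $K_j$ of the $x_j$ form a partition of $\Z_n$. For each $b$, the function $\sum_j\chi_j(s)\hat x_j(b)$ has no zero on the torus $S$, so it is a multiple of a single character. Hence the sets $L_j=\supp\hat x_j$ form a partition too.

Since $x=x_j$ on $K_j$ and $\hat x=\hat x_j$ on $L_j$, the value of $\al_0$ at $x$ on the tangent vector $x_j$ is $|K_j|-|L_j|$. This value is zero. The uncertainty inequality $|K_j|\cdot|L_j|\ge n$, valid for any non-zero vector \cite{DS}, now gives $|K_j|\ge\sqrt n$. So $\nu\le\sqrt n$.
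\end{proof}

\begin{ex}\label{frank}
Let $\xi=\exp(2\pi i/m^2)$. For integers $0\le i,j<m$, define $E_{i,j}:\Z_{m^2}\to\C$ by $E_{i,j}(a)=\xi^{ja}$ if $a\equiv i\bmod m$, and $E_{i,j}(a)=0$ otherwise. Summing a geometric series gives
\begin{equation}\label{zak}
\hat E_{i,j}(b)=m\,\xi^{i(j-b)}\ \text{ if }b\equiv j\bmod m,\qquad\hat E_{i,j}(b)=0\ \text{ otherwise}.
\end{equation}
The $m$ vectors $E_{i,i}$ satisfy the assumptions of Proposition \ref{aff} (i). This is the classical family of \cite{Ba}, \cite{BS}. By (ii), no affine family of cyclic $m^2$-roots has a larger dimension.
\end{ex}

\begin{proof}[Proof of Corollary \ref{main}]
Example \ref{frank} and Corollary \ref{c1} (i) give
$$p-1\le u(p^2)\le d(p^2)\le p-1.$$
Here $r=1$, so $\Pi$ is the map given by the ratios of the $p$ products $P_i$. It has finite fibers by Theorem \ref{t1}. On the family $\sum t_iE_{i,i}$, the product $P_i$ is a non-zero constant times $t_i^p$. Hence $\Pi$ is surjective.
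\end{proof}

\begin{rk}
We do not know whether every component of $Z_{p^2}$ of dimension $p-1$ is an affine family. The bound in Corollary \ref{c1} (i) is not sharp in general, as $d(8)=1$ shows.
\end{rk}

\section{A first application: cyclic $2p$-roots}\label{s5}

In this section $n=2p$, with $p$ an odd prime. Theorem \ref{t1} gives a finite map from $Z(\al)$ to $(\C^*)^2$. We show that the product of its two components,
$$\Theta(x)=\prod_{a\in\Z_n}x(a)^{(-1)^a}\prod_{b\in\Z_n}\hat x(b)^{(-1)^b},$$
is already finite.

Call a pair $(K,L)$ of subsets of $\Z_n$ {\em separating} if there are non-zero vectors $x_0,y_0\in\C^n$ such that $\supp x_0\subset K$ and $\supp\hat x_0\subset L$, while $y_0$ vanishes on $K$ and $\hat y_0$ vanishes on $-L$. Set
$$\sigma(K,L)=\sum_{a\in K}(-1)^a+\sum_{b\in L}(-1)^b.$$

\begin{lem}\label{sep}
For any separating pair one has $|\sigma(K,L)|\ge2$.
\end{lem}

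\begin{proof}
Let $k_0,k_1$ be the numbers of even and odd elements of $K$, and let $l_0,l_1$ be those of $L$. Set $A=k_0-k_1$ and $B=l_0-l_1$. Since $\sigma=A+B$, it is enough to show that $|A|$ and $|B|$ differ by at least $2$.

We apply Lemma \ref{red} to $x_0$ and to $y_0$. Here $\omega=-1$. For $l\le p$, the kernel of $(T-1)^l$ consists of the polynomial functions of $a\bmod p$ of degree less than $l$. Multiplying them by $(-1)^a$ gives the kernel of $(T+1)^l$. Thus we get two non-zero functions
$$F(a)+(-1)^aG(a)\qquad\text{and}\qquad F_1(a)+(-1)^aG_1(a),$$
the first vanishing outside $K$ and the second vanishing on $K$. Here $F,G,F_1,G_1$ are polynomials over $\F$ with
\begin{equation}\label{deg}
\deg F<l_0,\quad\deg G<l_1,\quad\deg F_1<p-l_0,\quad\deg G_1<p-l_1,
\end{equation}
where $\deg0=-\infty$.

The even elements of $\Z_n$ map bijectively to $\F_p$, and so do the odd ones. Hence $(F+G)(F_1+G_1)$ and $(F-G)(F_1-G_1)$ both vanish on $\F_p$. So does their half-sum $FF_1+GG_1$. This polynomial has degree at most $p-2$, hence it is zero. We can therefore write
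$$(F,G)=U\cdot(R,S),\qquad(F_1,G_1)=V\cdot(-S,R),$$
with $R,S$ coprime and $U,V$ non-zero polynomials. Set
$$D=\deg U+\deg V+2\max(\deg R,\deg S).$$
Then $D$ equals $\deg F+\deg G_1$ or $\deg G+\deg F_1$. By \eqref{deg} we get $D\le p-2+|B|$.

\noindent $(i)$ Assume that $R\ne\pm S$. The non-zero polynomial $F-G=U(R-S)$ has at least $p-k_1$ roots, coming from the odd elements outside $K$. The non-zero polynomial $F_1+G_1=V(R-S)$ has at least $k_0$ roots, coming from the even elements of $K$. Hence $p+A\le D$. In the same way, $F+G=U(R+S)$ and $F_1-G_1=-V(R+S)$ give $p-A\le D$. So $|A|\le|B|-2$.

\noindent $(ii)$ Assume that $R=S$. Since they are coprime, we may take $R=S=1$. Now \eqref{deg} gives $\deg U<\min(l_0,l_1)$ and $\deg V<p-\max(l_0,l_1)$. The polynomial $F+G=2U$ has at least $p-k_0$ roots, and $F_1-G_1=-2V$ has at least $k_1$ roots. Hence $p-A\le p-2-|B|$, that is, $A\ge|B|+2$.

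\noindent $(iii)$ If $R=-S$, the same argument with $F-G$ and $F_1+G_1$ gives $-A\ge|B|+2$.
\end{proof}

\begin{thm}\label{t2}
Let $n=2p$, with $p$ an odd prime. For any form $\al$ as in \eqref{alpha}, the function $\Theta:Z(\al)\to\C^*$ is a finite morphism. In particular $d(2p)\le1$, and there are only finitely many cyclic $2p$-roots with a given value of $\Theta$.
\end{thm}

\begin{proof}
As in the proof of Theorem \ref{t1}, we have to show that $\ord\Theta\ne0$ along any arc of width $\ell>0$. For $0\le s<\ell$, set $K_s=\{e_a\le s\}$ and $L_s=\{f_b\le s\}$. Since $\sum_{a\in\Z_n}(-1)^a=0$, we have
$$\ord\Theta=\sum_a(-1)^ae_a+\sum_b(-1)^bf_b=-\sum_{s=0}^{\ell-1}\sigma(K_s,L_s).$$
By Lemma \ref{arc}, any pair $(K,L)$ with $K_0\subset K\subset K_{\ell-1}$ and $L_0\subset L\subset L_{\ell-1}$ is separating. We can pass from $(K_0,L_0)$ to $(K_s,L_s)$ through such pairs by adding one element at a time. Each step changes $\sigma$ by $\pm1$, and $\sigma$ never vanishes, by Lemma \ref{sep}. So all the terms $\sigma(K_s,L_s)$ are non-zero and have the same sign.
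\end{proof}

\begin{rk}
Theorem \ref{t2} does not exclude curves in $Z_{2p}$. It says only that $\Theta$ would map any such curve onto $\C^*$.
\end{rk}

\section{A second application: families beyond Backelin's bound}\label{s6}

When $n$ is not a square, Proposition \ref{aff} (ii) leaves room between $m(n)-1$ and $\sqrt n-1$. We show that some of this room is used. The construction assembles partially supported sequences, in the spirit of the building blocks of Davis and Jedwab \cite{DJ}. We need the circulant form of the Paley conference matrices. This is classical, see \cite{DGS}, and we recall the proof.

\begin{lem}\label{conf}
For any odd prime $q$ there is a function $c:\Z_{q+1}\to\C$ such that $c(0)=0$, $|c(\nu)|=1$ for $\nu\ne0$, and
$$\Big|\sum_{\nu=1}^qc(\nu)\eta^\nu\Big|=\sqrt q\qquad\text{whenever }\eta^{q+1}=1.$$
\end{lem}

\begin{proof}
Let $\chi$ be the Legendre symbol on $\F_q$, with $\chi(0)=0$, and let $\theta$ be a character of $\F_{q^2}^*$ extending $\chi$. The function $z\mapsto\chi(\Tr z)\theta(z)$ descends to the cyclic group $\F_{q^2}^*/\F_q^*$ of order $q+1$. It vanishes at exactly one point and has modulus one elsewhere. Its Fourier coefficients are
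$$\frac1{q-1}\sum_{z\ne0}\chi(\Tr z)\rho(z),$$
where $\rho$ runs over the characters of $\F_{q^2}^*$ extending $\chi$.

Fix a non-trivial additive character $\psi$ of $\F_q$. Let $g(\chi)=\sum_s\chi(s)\psi(s)$ and $g(\rho)=\sum_{z\neq 0}\rho(z)\psi(\Tr z)$ be the Gauss sums, of moduli $\sqrt q$ and $q$. Substituting $\chi(\Tr z)=g(\chi)^{-1}\sum_s\chi(s)\psi(s\Tr z)$, we find that the above coefficient is $g(\rho)/g(\chi)$. It has modulus $\sqrt q$. It remains to translate the zero to the origin.
\end{proof}

\begin{thm}\label{t3}
Let $q$ be an odd prime, let $m$ be a multiple of $q+1$ prime to $q$, and let $n=qm^2$. Then $m(n)=m$, and
$$u(n)\ \ge\ m-1+\frac m{q+1}.$$
\end{thm}

\begin{proof}
Identify $\Z_n$ and its dual group with $\Z_{m^2}\times\F_q$. On $\F_q$ we use the Legendre symbol $\chi$, the Dirac function $\delta$ at $0$, and the constant function $\mathbf 1$. One has $|\hat\chi|=\sqrt q\,|\chi|$, $\hat\delta=\mathbf 1$ and $\hat{\mathbf 1}=q\delta$.

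Set $h=m/(q+1)$. Any integer in $[0,m)$ is uniquely of the form $s+h\nu$, with $0\le s<h$ and $0\le\nu\le q$. With the notation of Example \ref{frank} and Lemma \ref{conf}, define for $0\le s<h$
\begin{align*}
X_{s,\nu}&=E_{s+h\nu,\,s+h\nu}\otimes\chi\qquad(1\le\nu\le q),\\
Y_s&=\sum_{\nu=1}^qc(\nu)\,E_{s+h\nu,\,s}\otimes\delta,\\
W_s&=\frac1{\sqrt q}\sum_{\nu=1}^qc(\nu)\,\xi^{-h\nu s}\,E_{s,\,s+h\nu}\otimes\mathbf 1.
\end{align*}
Let $C_{s,\nu}\subset\Z_{m^2}$ be the class of $s+h\nu$ modulo $m$, and let $C_s^*=C_{s,1}\cup\dots\cup C_{s,q}$. We claim that these vectors have modulus $1$, and their Fourier transforms modulus $m\sqrt q=\sqrt n$, on the following sets, and that they vanish elsewhere.
$$\begin{array}{c|c|c}
&\text{vector}&\text{Fourier transform}\\ \hline
X_{s,\nu}&C_{s,\nu}\times\F_q^*&C_{s,\nu}\times\F_q^*\\
Y_s&C_s^*\times\{0\}&C_{s,0}\times\F_q\\
W_s&C_{s,0}\times\F_q&C_s^*\times\{0\}
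\end{array}$$
All of this is immediate from \eqref{zak}, except for the moduli of $\hat Y_s$ and $W_s$. For $l\in\Z$, the number $\eta=\xi^{hml}$ satisfies $\eta^{q+1}=1$. For any $z\in\F_q$ we get
\begin{align*}
\hat Y_s(s+ml,z)&=m\,\xi^{-sml}\sum_\nu c(\nu)\eta^{-\nu},\\
W_s(s+ml,z)&=\frac{\xi^{s(s+ml)}}{\sqrt q}\sum_\nu c(\nu)\eta^{\nu}.
\end{align*}
So the claim follows from Lemma \ref{conf}.

For fixed $s$, the sets in either column form a partition of $(C_{s,0}\cup C_s^*)\times\F_q$. Hence Proposition \ref{aff} (i) applies to our $h(q+2)=m+h$ vectors, and gives $u(n)\ge m+h-1$.
\end{proof}

\begin{ex}
For $q=3$ one can take $c=(0,\,1,\,e^{\pi i/4},\,-i)$. With $m=4$ we obtain five vectors, whose supports have sizes $8,8,8,12,12$. They give a $4$-parameter family of circulant complex Hadamard matrices of order $48$ with first entry $1$, whereas the bound \eqref{back} gives $3$ parameters.
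\end{ex}

\end{document}
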